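# Tensor networks and the isometric transition without symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct tensor networks for probe operators in holographic CFTs, in any dimension, for black holes with no symmetry and with light fields turned on. The bonds are narrow windows in the spectrum of a modular Hamiltonian. The input is the standard large-$N$ dictionary, rather than a random matrix ansatz. In time-symmetric states we find a formula that is exact at large $N$ for any probe mass: the mean-square failure of the probe tensor to be an isometry equals the probability that the particle's Euclidean worldline links the horizon an odd number of times. For heavy probes, the code is therefore isometric outside the horizon and co-isometric inside, with an error exponent that we calculate. The transition is independent of the ordering of the probes, and extends to rotating and time-dependent black holes.

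## 1 Introduction

A holographic code is a linear map $W$ from the states of bulk effective field theory to the states of the CFT [1]. Outside a horizon, one expects $W^\dagger W\approx 1$. Behind a horizon there are too many bulk states for this to hold, so the code should be non-isometric [2,3]. Random tensor networks behave in this way, with a minimal cut playing the role of the horizon [4].

Chandra and Hartman [5], developing a proposal of H. Verlinde [6], found this transition in the CFT operator algebra. They truncated the OPE to windows around a saddlepoint and modeled each probe as a Gaussian random matrix $V$, from a window of dimension $D_0$ to one of dimension $D_1$. Such a matrix is nearly isometric, $V^\dagger V\propto1$, if $D_1\gg D_0$. It is nearly co-isometric, $VV^\dagger\propto 1$, if $D_1\ll D_0$.

They showed that, for geodesic probes, the inequality reverses at the horizon in two settings. For spherically symmetric black holes, the windows consist of energy eigenstates. For 3d gravity with point particles, they consist of Virasoro primaries. Energy windows fail in general, because light fields can carry a finite fraction of the energy. What should replace them in higher dimensions, or with light matter, was left open.

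The later CFT constructions known to us also rely on Virasoro symmetry [7–9] or on energy windows [10]. The distillation networks of [11] need no spatial symmetry. However, they fix $\log D$ only up to $O(G_N^{-1/2})$, whereas a probe changes it by $O(G_N^0)$.

In this paper we remove the symmetry assumption, the Gaussian ansatz, and the geodesic approximation. We take the bonds to be windows of modular energy, and let $\epsilon\in[0,1]$ be the mean-square distance of the probe tensor from an isometry. Its distance from a co-isometry turns out to be $1-\epsilon$. In a time-symmetric state, the bulk propagator is a sum over Euclidean worldlines with positive weights. Let $n$ be the net number of times that a worldline crosses the $t=0$ slice behind the horizon. Our main result is

$$
\epsilon=\mathrm{Prob}(n\text{ is odd}).\tag{1.1}
$$

The full distribution of $n$ determines the full distribution of $D_1/D_0$. For a probe of large dimension $\Delta$, (1.1) becomes

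$$
\frac{\epsilon}{1-\epsilon}=\exp\big[-2\Delta\,(L_{\rm in}-L_{\rm out})+o(\Delta)\big],\tag{1.2}
$$

where $L_{\rm in}$ and $L_{\rm out}$ are the renormalized distances from the operator insertion to the interior and exterior parts of the slice. The transition thus occurs precisely where the classical particle crosses the horizon.

Several ingredients are borrowed. Binning an entanglement spectrum underlies [11] and fixed-area states [12]. The rescaling of dimensions by the exponential of modular frequency is familiar from the crossed product [13]. We use the modular dictionary of [14–16], and our measure of non-isometry is a rescaling of the one in [17]. The relation between worldline winding and thermal factors at a Killing horizon goes back to [18], and twisted boundary conditions are a standard tool for free-field entanglement [19]. What is new is the identity (1.1), which needs no Killing vector, and the resulting extension of [5].

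Section 2 constructs the network and states the large-$N$ assumptions on which everything else rests. Section 3 derives (1.1). Section 4 treats heavy probes, multiple probes, and states without time symmetry.

### 1.1 An example

Set the AdS radius to one and consider

$$
ds^2=d\tau^2+\cosh^2\!\tau\,d\Sigma^2 .\tag{1.3}
$$

This solves Einstein's equations whenever $\Sigma$ is a hyperbolic $d$-manifold. For $d=3$, take $\Sigma$ to be quasi-Fuchsian, so that it interpolates between two Riemann surfaces with different moduli. This is a two-sided black hole with no Killing vectors, and we suppose that it is the dominant saddle. Its horizon $\gamma$ is the least-area surface separating the two ends. Neither construction in [5] applies to it.

A heavy probe inserted at $\tau=-\infty$ travels along a line of constant $X\in\Sigma$. If $X$ lies a distance $s$ outside $\gamma$, we will find

$$
\epsilon=(\cosh s)^{-2\Delta+o(\Delta)} .\tag{1.4}
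$$

If $X$ lies a distance $s$ inside, the same expression gives $1-\epsilon$. We need to know neither the modular Hamiltonian nor the shape of the horizon. For $d=2$, allowing conical defects in $\Sigma$, (1.4) also gives the error for the geometries of [5].

## 2 Tensor networks from modular eigenstates

### 2.1 The probe OPE in the Schmidt basis

Let $M:\mathcal H_L\to\mathcal H_{\rm CFT}$ be the map defined by a Euclidean path integral, with $\mathrm{Tr}\,MM^\dagger=1$. The boundary metric and the sources for light fields are arbitrary.

For a two-sided black hole, $\mathcal H_L$ is a second CFT. For pure-state black holes, we give the heavy operators a flavor label $f$ with far more than $e^S$ values, as in [5,20], and set $M|f\rangle\propto|\Psi_f\rangle$.

In either case $M$ can be viewed as an entangled state. By the horizon $\gamma$ we mean the minimal extremal surface of its CFT factor. In the second case, this is the smallest extremal surface enclosing the flavored matter. We assume that one saddle and one such surface dominate.

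The Schmidt decomposition is

$$
M=\sum_j e^{-\kappa_j/2}\,|j\rangle\langle\tilde j|,\qquad \rho=MM^\dagger=e^{-K}.\tag{2.1}
$$

Inserting a scalar probe $\mathcal O$ at a Euclidean point $x$ gives a new map $M_{\mathcal O}$, which we also normalize. Define the probe tensor by

$$
T_{ij}=e^{\kappa_j/2}\,\langle i|M_{\mathcal O}|\tilde j\rangle .\tag{2.2}
$$

If $M=M_2M_1$ and $M_{\mathcal O}\propto M_2\mathcal OM_1$, this is the matrix of the Heisenberg operator $M_2\mathcal OM_2^{-1}$ in the eigenbasis of $K$. The definition involves only the CFT.

### 2.2 The large-$N$ approximation

We send $N\to\infty$ at fixed $\Delta$. The bulk field $\phi$ dual to $\mathcal O$ is then free, and we take it to be complex. The background prepares a Gaussian state $|\Omega\rangle$ of $\phi$, and the insertion prepares a normalized one-particle state $|\psi\rangle$. Let $\hat K=K_{\rm out}-K_{\rm in}$ be the two-sided bulk modular Hamiltonian of $|\Omega\rangle$ across $\gamma$. We take two standard parts of the holographic dictionary as input.

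**(i) The spectrum of $K$ is thermodynamic.** In the state $\rho$, typical eigenvalues are $\kappa=\mathrm{Area}(\gamma)/4G_N+O(G_N^{-1/2})$ [11,12], and their probability density is slowly varying on scales of order one. Each level has probability $e^{-\kappa}$, so the density of levels obeys

$$
\nu(\kappa+\omega)=e^{\omega}\,\nu(\kappa)\tag{2.3}
$$

for typical $\kappa$ and fixed $\omega$.

**(ii) The modular modes of the probe are generalized free fields.** Let $T(\omega)$ be the part of $T$ that raises $\kappa$ by $\omega$. Smeared over a bounded range of $\omega$, it acts as a free bulk field outside $\gamma$, and boundary modular flow equals bulk modular flow [14–16]. Its correlators obey Wick's theorem. They are unchanged if $K$ is restricted to a typical window of finite width, which does not alter the exterior geometry.

Since $T(\omega)M$ is the component of $M_{\mathcal O}$ with two-sided modular energy $\omega$, we have

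$$
\langle T(\omega)^\dagger T(\omega')\rangle=p(\omega)\,\delta(\omega-\omega'),\qquad p(\omega)=\langle\psi|\delta(\omega-\hat K)|\psi\rangle .\tag{2.4}
$$

For the opposite operator ordering, the weight $e^{-\kappa_j}$ is replaced by $e^{-\kappa_i}$, so $p(\omega)$ becomes $e^{-\omega}p(\omega)$. As with the envelope function in eigenstate thermalization, we take $p$ to be continuous.

For a thermal $\rho$, (i) and (ii) are ordinary thermodynamics and large-$N$ factorization.

### 2.3 The tensor network

Divide the spectrum of $K$ into windows of width $w$. By (ii), the state with $r$ probes of distinct species is $T_r\cdots T_1M$. Inserting projectors onto windows between the operators expresses it as a sum of terms $BM$, with

$$
B=\Pi_rT_r\Pi_{r-1}\cdots\Pi_1T_1\Pi_0 .\tag{2.5}
$$

We call $B$ a block. Each block is a finite-dimensional tensor network with the architecture of a matrix product state. At the inner end, $M$ identifies the first bond with a space of interior states. At the outer end, the map $j\mapsto|j\rangle$ embeds the last bond in the CFT and supplies the light fields. It plays the role of the Virasoro OPE block in [5].

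Let $\omega_k$ be the difference between the centers of windows $k$ and $k-1$. By (2.3), the bond dimensions are

$$
D_k=D_0\,e^{\omega_1+\dots+\omega_k},\qquad \log D_0\approx\frac{\mathrm{Area}(\gamma)}{4G_N}.\tag{2.6}
$$

We take $w\to0$ after $N\to\infty$.

Define the effective rank $R=(\mathrm{Tr}\,B^\dagger B)^2/\mathrm{Tr}\,(B^\dagger B)^2$. The mean-square distances of $B$ from an isometry and from a co-isometry are

$$
\begin{aligned}
\delta_{\rm iso}&=\min_\lambda\frac{\mathrm{Tr}\,(\lambda B^\dagger B-1)^2}{D_0}=1-\frac R{D_0},\\
\delta_{\rm co}&=\min_\lambda\frac{\mathrm{Tr}\,(\lambda BB^\dagger-1)^2}{D_r}=1-\frac R{D_r}.
\end{aligned}\tag{2.7}
$$

These quantities test all states in the window, however complex. At most a fraction $\delta_{\rm iso}/\eta^2$ of the eigenvalues of $\lambda B^\dagger B$ differ from one by more than $\eta$. Conversely, $\delta_{\rm iso}$ is at least the fraction of null states.

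We show below that

$$
\frac{D_0}{R}=\sum_{J\subseteq\{1,\dots,r\}}c_J\,\exp\Big(-\sum_{k\in J}\omega_k\Big),\qquad (2r+1)^{-(2r+1)}\le c_J\le1,\tag{2.8}
$$

with $c_J=1$ if $J$ is empty or has the form $\{1,\dots,k\}$. For a single probe, this gives

$$
\delta_{\rm iso}=\frac{D_0}{D_0+D_1}=\frac1{1+e^{\omega}},\qquad \delta_{\rm co}=1-\delta_{\rm iso}.\tag{2.9}
$$

The error $\epsilon$ is the average of $\delta_{\rm iso}$ over blocks, each weighted by its contribution to the norm of the state. That weight is $\mathrm{Tr}(\rho\Pi_0)\,w\,p(\omega)$, so

$$
\epsilon=\int d\omega\,\frac{p(\omega)}{1+e^{\omega}}=\langle\psi|\frac1{1+e^{\hat K}}|\psi\rangle .\tag{2.10}
$$

The bonds used in [5] are special cases of ours. If $\rho$ is a function of the energy, we get energy windows. If a black hole in 2d CFT is created by two heavy operators with Gaussian OPE coefficients, the sum over flavors makes $\rho$ diagonal in Virasoro representations, with rank one in each. Its eigenvectors are then the primaries dressed by the OPE block.

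### 2.4 Derivation of the rank formula

The operator $T(\omega)$ raises $\kappa$ by exactly $\omega$. Every projector in a trace can therefore be moved to one end, where it becomes a condition on the initial level and the frequencies. By (ii), the trace is a sum over Wick pairings. There is one integral $\int\nu(\kappa)d\kappa$ and one frequency integral for each pair, restricted so that every intermediate level lies in its window.

For small $w$ the integrand is constant. There is one pairing in $\mathrm{Tr}\,B^\dagger B$, which gives

$$
\mathrm{Tr}\,B^\dagger B=D_0\prod_k w\,p_k(\omega_k).\tag{2.11}
$$

In $\mathrm{Tr}\,B^\dagger BB^\dagger B$, each species appears as $T_k^\dagger\cdots T_k\cdots T_k^\dagger\cdots T_k$ and can be paired in two ways. Pairing the first two operators and the last two gives $p_k^2$. Pairing the outer two and the inner two gives $e^{-\omega_k}p_k^2$. Let $J$ be the set of species paired in the second way. Then

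$$
\mathrm{Tr}\,(B^\dagger B)^2=D_0\prod_k\big(w\,p_k(\omega_k)\big)^2\sum_Jc_J\,e^{-\sum_{k\in J}\omega_k},\tag{2.12}
$$

where $c_J\,w^{2r+1}$ is the allowed volume for the initial level and the $2r$ frequencies. It remains to bound this volume.

Read the trace from right to left. When a frequency first appears, the next projector confines it to an interval of length $w$. Hence $c_J\le1$.

If $J$ is empty or equals $\{1,\dots,k\}$, no contractions cross. Closing a pair then returns to a level that has already been visited, which imposes no new condition. Hence $c_J=1$ in these cases.

Finally, the displacement of any level from the center of its window is a signed sum of at most $2r+1$ displacements of integration variables. All conditions hold if each variable is within $w/(4r+2)$ of its central value. This gives the lower bound in (2.8).

The result also holds for a real scalar. The additional pairing $\langle TT\rangle$ needs opposite frequencies, so it occurs only if two adjacent windows coincide. Such blocks have total weight $O(w)$.

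## 3 Worldlines and the isometric property

Without a Killing vector, $\hat K$ is nonlocal and is not known explicitly. We now show that $p(\omega)$ nevertheless has an exact geometric description.

### 3.1 Linking numbers

Suppose that the saddle computing $\mathrm{Tr}\,MM^\dagger$ is a real Euclidean geometry. It consists of two mirror-image halves glued along the $t=0$ slice $\Sigma$, which the horizon divides into $\Sigma_{\rm in}$ and $\Sigma_{\rm out}$. The probe is inserted at $x$ in the lower half, and its conjugate at the mirror point $\bar x$.

The propagator $G(\bar x,x)$ is a sum over worldlines with positive weights. Dividing by the total defines a probability measure.

Let $n$ be the number of upward crossings of $\Sigma_{\rm in}$ minus the number of downward crossings. This is the linking number with $\gamma$ when the worldline is closed up through the exterior. The net number of crossings of $\Sigma_{\rm out}$ is $1-n$.

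We claim that the probability $P(n)$ is given, for $k=0,1,2,\dots$, by

$$
\begin{aligned}
P(-k)&=\int_0^\infty d\omega\,p(\omega)\,(1-e^{-\omega})\,e^{-k\omega},\\
P(k+1)&=\int_{-\infty}^0 d\omega\,p(\omega)\,(1-e^{\omega})\,e^{k\omega}.
\end{aligned}\tag{3.1}
$$

Sum the first line over odd $k$ and the second over even $k$. Both geometric series give $p(\omega)/(1+e^\omega)$. Comparing with (2.10), we obtain the main result,

$$
\epsilon=\sum_{n\ \rm odd}P(n).\tag{3.2}
$$

Since $e^\omega=D_1/D_0$, (3.1) has three further consequences:

- The total weight of the blocks with $D_1<D_0$ is $\mathrm{Prob}(n\ge1)$.
- By counting, a fraction $\max(0,1-D_1/D_0)$ of the input states must be null. The average of this fraction is $P(1)$.
- The tail sums of $P$ are the moments of $e^{-|\omega|}\in[0,1]$ on each half-line. Moments determine a measure on a compact interval, so $P$ determines $p$.

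### 3.2 Derivation of the linking formula

We calculate the generating function $\sum_nP(n)e^{i\alpha n}$ in two ways.

Regulate the bulk field on a finite reflection-symmetric graph, with action

$$
\sum_{\langle uv\rangle}g_{uv}|\phi_u-\phi_v|^2+\sum_vm_v^2|\phi_v|^2,\qquad g_{uv}>0 .
$$

The action is positive definite because the field is stable. The vertices fixed by the reflection form $\Sigma$ and separate the two halves. Terms lying within $\Sigma$ are shared equally between the halves. The hopping expansion of the propagator is then a sum over walks with positive weights, in which each step belongs to one half.

Let $Q_{\rm in}$ be the $U(1)$ charge in $\Sigma_{\rm in}$, with the probe carrying charge $+1$. Inserting $e^{i\alpha Q_{\rm in}}$ glues the two halves with a phase rotation along $\Sigma_{\rm in}$. The theory is still Gaussian, and each walk in its propagator $G_\alpha$ acquires a phase $e^{i\alpha n}$. Dividing by the twisted partition function removes the closed loops, so

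$$
\sum_nP(n)\,e^{i\alpha n}=\frac{G_\alpha(\bar x,x)}{G(\bar x,x)}=\frac{\langle\psi|e^{i\alpha Q_{\rm in}}|\psi\rangle}{\langle\Omega|e^{i\alpha Q_{\rm in}}|\Omega\rangle}.\tag{3.3}
$$

To evaluate the right-hand side, we decompose $|\Omega\rangle$ into entangled pairs of modes [21]. Its wavefunction is $e^{-\bar\phi\Lambda\phi}$, with $\Lambda$ real, symmetric and positive. Real linear changes of variables within $\Sigma_{\rm out}$, or within $\Sigma_{\rm in}$, are local unitaries that commute with $Q_{\rm in}$. We use them first to set both diagonal blocks of $\Lambda$ to the identity, and then to diagonalize the off-diagonal block.

Since $\Lambda>0$, the singular values of that block lie in $[0,1)$. Write them as $2\sqrt{q_j}/(1+q_j)$ with $0\le q_j<1$. Mehler's formula gives

$$
|\Omega\rangle\propto\prod_j\exp\Big[\sqrt{q_j}\,\big(a_j^\dagger\tilde b_j^\dagger+b_j^\dagger\tilde a_j^\dagger\big)\Big]|0\rangle .\tag{3.4}
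$$

Here $a^\dagger$ and $b^\dagger$ create charge $+1$ and $-1$ outside the horizon, and tildes denote modes inside. Unpaired modes have $q_j=0$.

Each quantum of mode $j$ has modular energy $-\log q_j$. The one-particle states of charge $+1$ are spanned by $a_j^\dagger|\Omega\rangle$ and $\tilde a_j^\dagger|\Omega\rangle$, because $\tilde b_j|\Omega\rangle$ and $b_j|\Omega\rangle$ are proportional to these. They are eigenstates of $\hat K$, with $\omega=-\log q_j>0$ and $\omega=\log q_j<0$ respectively.

These states are distinguished by the number differences $N_{a_j}-N_{\tilde b_j}$ and $N_{\tilde a_j}-N_{b_j}$, which commute with $Q_{\rm in}$. Thus (3.3) has no cross terms between them.

In $a_j^\dagger|\Omega\rangle$, the term with $k$ pairs $a_j^\dagger\tilde b_j^\dagger$ has probability $(1-q_j)^2(k+1)q_j^k$ and contributes $-k$ to $Q_{\rm in}$. In $|\Omega\rangle$, the same term has probability $(1-q_j)q_j^k$. All other modes cancel in the ratio (3.3), which is therefore

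$$
\frac{(1-q_j)^2\sum_k(k+1)\,q_j^k\,e^{-ik\alpha}}{(1-q_j)\sum_kq_j^k\,e^{-ik\alpha}}=\frac{1-q_j}{1-q_je^{-i\alpha}} .\tag{3.5}
$$

For $\tilde a_j^\dagger|\Omega\rangle$, the term with $k$ pairs $b_j^\dagger\tilde a_j^\dagger$ contributes $k+1$ to $Q_{\rm in}$. The ratio is then $e^{i\alpha}(1-q_j)/(1-q_je^{i\alpha})$.

Expanding $|\psi\rangle$ in these eigenstates, we find

$$
\sum_nP(n)e^{i\alpha n}=\int_0^\infty\! d\omega\,p(\omega)\,\frac{1-e^{-\omega}}{1-e^{-\omega-i\alpha}}+\int_{-\infty}^0\! d\omega\,p(\omega)\,\frac{e^{i\alpha}(1-e^{\omega})}{1-e^{\omega+i\alpha}} .\tag{3.6}
$$

Matching powers of $e^{i\alpha}$ gives (3.1). The identity is exact on every graph. The functions multiplying $p$ in (3.1) are bounded and continuous on the real line, so it also holds in the continuum limit. The derivation applies to any one-particle state, a fact we use in section 4.2.

### 3.3 A thermal check

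Take a massless field on the hyperbolic disk, with $\beta=2\pi$, and let $\theta$ be the angle between $x$ and $\bar x$. The boundary propagator is

$$
\frac1{4\sin^2(\theta/2)}=\sum_n\frac1{(\theta-2\pi n)^2}=\int_{-\infty}^{\infty} dE\,\frac{E\,e^{-\theta E}}{1-e^{-2\pi E}} .\tag{3.7}
$$

The sum is over winding sectors, and the integrand is proportional to $p$ at $\omega=2\pi E$. The first line of (3.1) reduces to $\int_0^\infty dE\,E\,e^{-(\theta+2\pi k)E}=(\theta+2\pi k)^{-2}$, and the second works in the same way.

Summing the odd sectors gives $\epsilon=\sin^2(\theta/4)$. For this light field, the transition is a smooth crossover that passes through $1/2$ at $\theta=\pi$.

## 4 Heavy probes and the transition at the horizon

### 4.1 The error exponent

Now take $\Delta\gg1$. In the geodesic limit, the total weight of a family of worldlines is $e^{-\Delta\ell+o(\Delta)}$, where $\ell$ is the infimum of their lengths. More precisely, this is an upper bound for closed families and a lower bound for open ones [22].

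Let $L(Y)$ be the renormalized distance from $x$ to $Y\in\Sigma$. Its infima over the two sides of $\gamma$ are $L_{\rm in}$ and $L_{\rm out}$.

A worldline with odd $n$ must touch some point $Y\in\Sigma_{\rm in}$. By reflection symmetry, its length is at least $2L(Y)\ge2L_{\rm in}$.

Conversely, choose a point of $\Sigma_{\rm in}$ away from $\gamma$ at which $L$ is arbitrarily close to $L_{\rm in}$, and take a shortest path to it. Reflect any parts of this path that lie in the upper half, and push it slightly off $\Sigma$ except at its endpoint. Joining it to its mirror image gives a worldline with $n=1$ and length arbitrarily close to $2L_{\rm in}$. All nearby worldlines also have $n=1$.

The odd worldlines therefore have weight $e^{-2\Delta L_{\rm in}+o(\Delta)}$. Even worldlines cross $\Sigma_{\rm out}$ an odd number of times, so the same argument gives them weight $e^{-2\Delta L_{\rm out}+o(\Delta)}$. The ratio is (1.2).

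The classical particle crosses $\Sigma$ at the point $X$ that minimizes $L$, which we take to be unique. It follows that

$$
\begin{aligned}
X\text{ outside }\gamma\quad&\Rightarrow\quad\epsilon\to0\quad\text{(isometric)},\\
X\text{ inside }\gamma\quad&\Rightarrow\quad\epsilon\to1\quad\text{(co-isometric)}.
\end{aligned}\tag{4.1}
$$

In the metric (1.3), the surface lying above any curve in $\Sigma$ is a strip of the hyperbolic plane. The distance $\ell$ from $(\tau,X)$ to $(0,Y)$ thus obeys $\cosh\ell=\cosh\tau\,\cosh d_\Sigma(X,Y)$. Sending $\tau\to-\infty$ gives $L(Y)=\log\cosh d_\Sigma(X,Y)$ up to a constant, and (1.4) follows.

### 4.2 Derivation of the entropy hierarchy

We can also bound the jump in bond dimension. Let $s>0$ be the bulk distance from $X$ to the part of $\Sigma$ on the other side of $\gamma$. For any small $\eta>0$, and outside a set of blocks of exponentially small weight, we claim that

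$$
\begin{aligned}
X\text{ outside }\gamma\quad&\Rightarrow\quad\log(D_1/D_0)\ge2\Delta(s-2\eta),\\
X\text{ inside }\gamma\quad&\Rightarrow\quad\log(D_1/D_0)\le-2\Delta(s-2\eta).
\end{aligned}\tag{4.2}
$$

Suppose that $X$ is outside. Write $|\psi\rangle=\int_\Sigma h(Y)\,\phi^\dagger(Y)|\Omega\rangle$, where $h(Y)\ge0$ is proportional to the weight of worldlines that first reach $\Sigma$ at $Y$. Choose a smooth function $0\le\chi\le1$ that equals one within $\eta/2$ of $X$ and vanishes beyond $\eta$. Splitting $h=\chi h+(1-\chi)h$ gives $\psi=\psi_1+\psi_2$.

Only worldlines that touch $\Sigma$ at least $\eta/2$ away from $X$ contribute to $\|\psi_2\|^2$. These are longer than the geodesic by a finite amount, so $\|\psi_2\|$ is exponentially small.

Worldlines contributing to $\|\psi_1\|^2$ make their first and last contacts with $\Sigma$ within $\eta$ of $X$. To have odd $n$, they must travel to $\Sigma_{\rm in}$ and back in between, which costs an extra length of at least $2(s-\eta)$. Applying (3.2) to $\psi_1$ gives

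$$
\langle\psi_1|\frac1{1+e^{\hat K}}|\psi_1\rangle\le e^{-2\Delta(s-\eta)+o(\Delta)} .\tag{4.3}
$$

The projector onto $\hat K<\omega_0$ is bounded by $(1+e^{\omega_0})/(1+e^{\hat K})$. Taking $\omega_0=2\Delta(s-2\eta)$, we obtain

$$
\Big(\int_{-\infty}^{\omega_0}d\omega\,p(\omega)\Big)^{1/2}\le\|\psi_2\|+e^{-\Delta\eta+o(\Delta)} .\tag{4.4}
$$

This proves the first line of (4.2). Exchanging the two sides sends $\hat K\to-\hat K$ and proves the second.

For comparison, the monodromy calculation in section 4.3 of [5] gives $|\log(D_1/D_0)|=2\pi\Delta\sinh s$ in 3d gravity, which obeys the bound.

### 4.3 Multiple probes

With $r$ heavy probes, (4.2) shows that $\omega_k$ is large and negative for interior probes, and large and positive for exterior ones. The sum (2.8) is dominated by the term in which $J$ is the set of interior probes. Hence

$$
\log R=\log D_0+\sum_{k\ \rm inside}\omega_k+O(1).\tag{4.5}
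$$

By (2.7) and (2.8), the whole chain is isometric if and only if every probe is outside the horizon. It is co-isometric if and only if every probe is inside.

If the interior probes act first, the bond dimensions decrease and then increase, like the transverse area along the slice. The dominant term has $c_J=1$, so $R=\min_kD_k$ up to exponentially small relative corrections. The narrowest bond separates the interior probes from the exterior ones, and its log-dimension is $\mathrm{Area}(\gamma)/4G_N$ at leading order. The network thus discretizes the radial direction in the same sense as in [5].

Equation (4.5) holds in every other ordering as well. This would not be true for independent Gaussian tensors, which give only the non-crossing terms in (2.8). For example, let an exterior probe act before an interior one, with $\omega_1>-\omega_2>0$. Gaussian tensors would make this chain isometric, because $D_0$ is its smallest bond. The crossed contraction $J=\{2\}$ instead gives $R\sim D_0e^{\omega_2}\ll D_0$.

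For reorderings of probes, this answers the question in [5] of how the isometric property is realized in other OPE channels.

### 4.4 Rotating and time-dependent black holes

Without time symmetry the worldline weights are complex. Section 2 did not use time symmetry, however, so (2.10) still holds on any Cauchy slice through $\gamma$.

Write $|\psi\rangle=A^\dagger|\Omega\rangle$, where $A$ is linear in the field and its momentum and $A|\Omega\rangle=0$. The coefficients in $A$ are the Cauchy data of the particle's wavefunction. Use a smooth cutoff to split $A=A_1+A_2$, with $A_1$ supported outside $\gamma$.

The Schmidt decomposition of $|\Omega\rangle$ implies $\|e^{-\hat K/2}A_1^\dagger\Omega\|=\|A_1\Omega\|$. Also $A_1|\Omega\rangle=-A_2|\Omega\rangle$. Since $(1+e^{\hat K})^{-1/2}$ is bounded both by $1$ and by $e^{-\hat K/2}$, (2.10) gives

$$
\sqrt\epsilon\;\le\;\|e^{-\hat K/2}A_1^\dagger\Omega\|+\|A_2^\dagger\Omega\|\;=\;\|A_2\Omega\|+\|A_2^\dagger\Omega\| .\tag{4.6}
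$$

The right-hand side measures the part of the wavefunction near or behind the horizon. It tends to zero for a wavepacket that becomes localized outside, whatever its velocity. Exchanging the two sides gives the same bound on $\sqrt{1-\epsilon}$ for a wavepacket inside. The transition therefore occurs at the extremal surface in these states too.

## 5 Discussion

Windows of modular energy provide the auxiliary Hilbert space that was missing for black holes without symmetry. In this basis, the change in bond dimension across a probe is fixed by how its worldline links the horizon. We end with comments on the scope of this result.

#### Corrections to the random tensor approximation

If one adopts the Gaussian ansatz in the Schmidt basis, then (4.2) implies $\|V^\dagger V-1\|\le e^{-\Delta s+o(\Delta)}$ for the normalized tensor $V$ of an exterior probe. This is the operator statement of [5], now without symmetry.

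However, matrix elements in a chaotic theory are not independent [23]. At fixed $\Delta$ and $w$, the operator statement in fact fails as $N\to\infty$, which is why we used (2.7).

To see this, consider $\mathrm{Tr}\,(V^\dagger V)^k/D_0$ for a block on which $p>0$. By section 2.4 it is a sum over $k!$ pairings. Each contributes at least $b^k$ times an allowed volume, with $b>0$ independent of $k$.

In units of $w$, the displacement of each level has the form $u+S-S'$. Here $u$ is the initial displacement, and $S,S'$ are partial sums of the $k$ frequency displacements taken in two different orders. Choose these displacements uniformly between $\pm1/(7\sqrt k)$. By Kolmogorov's inequality, each sequence of partial sums leaves $[-\frac16,\frac16]$ with probability at most $12/49<1/4$.

Restricting also to $|u|\le\frac16$, we find that the allowed volume is at least $\frac16\big(2/(7\sqrt k)\big)^k$. The $k$th root of the moment therefore grows at least as fast as $\sqrt k$, and $\|V\|$ diverges as $N\to\infty$. The physical reason is Bose enhancement in the rare states that already contain many probe quanta. The argument does not apply if $\Delta$ grows with $N$.

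#### Boundary subregions

With a UV cutoff, $\mathcal H_{\rm CFT}$ and $\mathcal H_L$ can be replaced by a boundary region and its complement. Inputs (i) and (ii) take the same form, so (1.1) holds with $\gamma$ the Ryu–Takayanagi surface. In the vacuum, (1.4) gives the error for a region of arbitrary shape. This treats one cut at a time, and it does not yet produce a network that resolves the transverse directions.

#### Backreaction and multiple horizons

We considered probes of a single extremal surface. In 2d CFT, the networks of [5] also accommodate backreacting operators and several nested horizons. For such operators $\omega$ is of order $1/G_N$, and neither (2.3) nor Wick's theorem applies. Extending that part of the construction to higher dimensions without symmetry remains open.
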